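\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\DeclareMathOperator\Sym{Sym}
\newcommand\scan{\mathsf{scan}}
\newcommand\print{\mathsf{print}}

\begin{document}
\title{Finite-state actions of Grigorchuk's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which of Grigorchuk's groups $G_\omega$ act faithfully
  on a rooted tree by finite automata. They are those whose word
  problem is context-sensitive, or equivalently those for which
  $\omega_n$ can be computed in non-deterministic space $O(2^n)$. This
  solves Problem~15.19(a) of the Kourovka Notebook.
\end{abstract}
\maketitle

\section{Introduction}
An automorphism of a regular rooted tree is \emph{finite-state} if it
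induces only finitely many different automorphisms between the
subtrees hanging from the vertices, that is, if a finite automaton
computes it. An \emph{automaton group} is generated by all the states
of such an automaton. A finitely generated group therefore has a
faithful finite-state action precisely when it embeds in an automaton
group.

Many groups have such actions, for instance
$\mathrm{GL}_n(\Z)$~\cite{brunner-sidki}, but criteria are scarce. A
natural test case is the family of groups $G_\omega$ that Grigorchuk
attached to a prime $p$ and a sequence $\omega\in\{0,\dots,p\}^\N$,
see~\cite{grigorchuk:degrees,grigorchuk:p} and~\S\ref{ss:spinal}. They
are defined by an action on the $p$-ary tree, and that action is
finite-state only for eventually periodic $\omega$. For $p=2$ they are
all quotients of one automaton group, see~\cite{bgn}, but this
provides no embeddings. Let $\mathcal F_p$ be the class of finitely
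generated groups with a faithful finite-state action on the $p$-ary
tree. Bartholdi and Sidki asked in 2002:
\begin{question}[{\cite[Problem~15.19(a)]{kourovka}}]\label{question:main}
  Among the groups $G_\omega$ with $\omega$ computable and not
  periodic, do some, or even all, lie outside $\mathcal F_p$?
\end{question}

We show that the boundary is set by memory, and not by periodicity.
Call a sequence $\omega$ over a finite set \emph{feasible} if there is
a non-deterministic Turing machine which, on input $n$, uses $O(2^n)$
tape cells, has a successful run, and returns $\omega_n$ in every
successful run. Recall that a language is \emph{context-sensitive} if
a non-deterministic machine accepts it in linear space.
\begin{thm}\label{thm:main}
  For every prime $p$ and every $\omega\in\{0,\dots,p\}^\N$, the
  following are equivalent:
  \begin{enumerate}
  \item $\omega$ is feasible;
  \item $G_\omega$ belongs to $\mathcal F_p$;
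  \item $G_\omega$ embeds in an automaton group, over some alphabet;
  \item the word problem of $G_\omega$ is context-sensitive.
  \end{enumerate}
  In~\textup{(2)} one may require every state to permute the alphabet
  by a power of a fixed $p$-cycle.
\end{thm}

The answer to Question~\ref{question:main} is thus ``some, but not
all''. The Thue--Morse sequence and the digits of $\sqrt2$ in base
$p+1$ give groups in $\mathcal F_p$. In the other direction, enumerate
effectively the non-deterministic linear bounded automata
$M_0,M_1,\dots$ with a one-letter input alphabet, and let $\omega_n$
be $1$ if $M_n$ accepts the word of length $2^n$, and $0$ otherwise.
This sequence is computable. It is not feasible, since no $M_j$
accepts exactly the lengths $2^n$ with $\omega_n=0$; so $G_\omega$
embeds in no automaton group.

The main implication is $(1)\Rightarrow(2)$, proven
in~\S\ref{ss:abacus} and~\S\ref{ss:first}. As far as we know, no
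faithful finite-state action of $G_\omega$ was available for any
$\omega$ that is not eventually periodic. The automaton does not even
have to depend on $\omega$:
\begin{thm}\label{thm:universal}
  For every prime $p$ there is an automaton group $\Gamma$ on the
  $p$-ary tree, with subgroups $A\cong\Z/p$ and $B\cong(\Z/p)^2$, such
  that for every feasible $\omega$ that is not eventually constant we
  have $G_\omega\cong\langle A,uBu^{-1}\rangle$ for some $u\in\Gamma$.
\end{thm}

We prove this more generally for spinal groups with abelian directed
part, see Proposition~\ref{prop:embed}. The actions we obtain are not
transitive on the levels of the tree. The converse implications are
in~\S\ref{ss:second}. In~\S\ref{ss:yapa} we deduce, for $p=2$, that no
computable subexponential function bounds the growth of all the
subgroups of intermediate growth of $\Gamma$.

The construction shares a feature with the treatment of lamplighter groups by
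Bartholdi and Sidki~\cite[\S6]{bartholdi-sidki}. Their virtual
endomorphism keeps the lamps that stand in one coset and extinguishes
the others. Two lamps therefore both survive only if the group element
leading from one to the other lies in the domain of the virtual
endomorphism; they use this to prove faithfulness. Here it serves as a
\emph{test}. The two finite groups that generate $G_\omega$ are placed
as lamps at the ends of a road, and the road is the tape of a
machine. A vertex of the tree proposes a computation. At the first
false step at least one lamp goes out, and what is left is a finite
quotient, in which all the required relations hold.

Computations have been carried out in the sections of a word by
Gillibert~\cite{gillibert}, Bartholdi and
Mitrofanov~\cite{bartholdi-mitrofanov}, and W\"achter and
Wei\ss~\cite{waechter-weiss}. In particular, the idea of storing a
configuration in a conjugator appears in~\cite{bartholdi-mitrofanov},
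for actions that are not finite-state. These works control the order
or the triviality of chosen elements, while an embedding requires
control of all the relations of a subgroup. The implication
$(3)\Rightarrow(4)$ is standard, and $(4)\Rightarrow(1)$ is a
quantitative form of the link between $\omega$ and the word problem
found by Grigorchuk~\cite{grigorchuk:degrees} and studied by Garzon
and Zalcstein~\cite{garzon-zalcstein}.

\section{Spinal groups}\label{ss:spinal}
Fix $d\ge2$ and the alphabet $X=\Z/d$. The tree is the set $X^*$ of
words, and groups act on the right. A \emph{recursion} on a group $F$
is a homomorphism $F\to F^X\rtimes\Sym X$. It amounts to an action of
$F$ on $X$ and to \emph{sections} $g|_x\in F$ satisfying
\begin{equation}\label{eq:cocycle}
  (gh)|_x=g|_x\,h|_{xg}.
\end{equation}
On the stabilizer of $x$, the map $g\mapsto g|_x$ is a homomorphism,
the \emph{virtual endomorphism} at $x$. A recursion on a free product
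may be prescribed independently on each factor. The automorphism group
of the tree has the recursion given by $(xv)^g=(xg)\,v^{g|_x}$, and an
automaton group is a subgroup generated by a finite set closed under
sections.

Let $A$ be a subgroup of $\Sym X$, let $B$ be a finite abelian group,
and put $\Phi=A*B$. Let $\Omega$ be the finite set of all tuples
$\alpha=(\alpha_x)_{x\ne0}$ of homomorphisms $B\to A$. Each
$\alpha\in\Omega$ defines a recursion $\psi_\alpha$ on $\Phi$: the
group $A$ acts naturally on $X$ with trivial sections, and $b\in B$
acts trivially on $X$ with
\[b|_0=b,\qquad b|_x=\alpha_x(b)\quad\text{for }x\ne0.\]

A sequence $\omega=(\omega_0,\omega_1,\dots)\in\Omega^\N$ gives an
action of $\Phi$ on $X^*$, in which $\psi_{\omega_0}$ is used for the
first letter, $\psi_{\omega_1}$ for the second, and so on. Let $K_n$
be the kernel of the action given by $(\omega_n,\omega_{n+1},\dots)$.
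With respect to $\psi_{\omega_n}$ we then have
\begin{equation}\label{eq:kernel}
  g\in K_n\iff xg=x\text{ and }g|_x\in K_{n+1}\text{ for all }x\in X.
\end{equation}
The \emph{spinal group} of $\omega$ is $G_\omega=\Phi/K_0$,
compare~\cite{bartholdi-sunik}. We call $\omega$ \emph{non-degenerate}
if $B\cap K_n=1$ for all $n$.

Grigorchuk's groups arise for $d=p$ and $B=(\Z/p)^2$, with $A$
generated by $a\colon x\mapsto x+1$. For each of the $p+1$ subgroups
of order $p$ in $B$ one fixes an epimorphism $\alpha\colon B\to A$
with that kernel; the choice plays no role below. These epimorphisms
are numbered $0,\dots,p$, and are viewed as elements of $\Omega$ with
$\alpha_1=\alpha$ and all other $\alpha_x$ trivial. A sequence in
$\{0,\dots,p\}^\N$ is non-degenerate if and only if it is not
eventually constant.

The next lemma is the reason why a lamp may go out without harm. Write
$\pi_A\colon\Phi\to A$ and $\pi_B\colon\Phi\to B$ for the retractions
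that kill the other factor.
\begin{lem}\label{lem:retract}
  If $\omega\in\Omega^\N$ is non-degenerate, then $\pi_A(K_n)=1$ and
  $\pi_B(K_n)=1$ for all $n$.
\end{lem}
\begin{proof}
  The first claim holds because $\pi_A$ is the action on $X$. For the
  second, note that
  \[\pi_B(g)=\prod_{x\in X}\pi_B(g|_x)\]
  for every recursion $\psi_\alpha$: the right-hand side is a
  homomorphism, since $B$ is abelian, and both sides agree on
  $A\cup B$.

  We argue by induction on the length $\ell$ of $g\in K_n$ as a word
  over $A\cup B$, for all $n$ at once. If $\ell\le1$ then $g=1$, by
  non-degeneracy. If $\ell\ge2$, a shortest word for $g$ has at most
  $\lceil\ell/2\rceil<\ell$ letters in $B$, so all the $g|_x$ are
  shorter than $g$. They lie in $K_{n+1}$, so $\pi_B(g|_x)=1$ for all
  $x$, and $\pi_B(g)=1$.
\end{proof}

\section{Abacus}\label{ss:abacus}
We need a model of computation whose steps can be performed by
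recursions. An \emph{abacus} consists of a finite set of control
states, a finite set $\Sigma$ of symbols, and a finite set of
instructions. A \emph{configuration} is a pair $(c,u)$ of a control
state and a non-empty word $u=\sigma_1\cdots\sigma_L$ over $\Sigma$,
the \emph{tape}. Each instruction leads from a specified control state
to a specified control state, and is of one of two kinds.
\begin{itemize}
\item The instruction $\scan(f,r,\phi)$ has parameters
  $f\colon\Sigma\to X$ and $r\in X$ and
  $\phi\colon\Sigma\times X\to\Sigma$. It applies only if
  $f(\sigma_1)+\dots+f(\sigma_L)=r$, and then replaces simultaneously
  each $\sigma_i$ by
  \[\phi\big(\sigma_i,\;f(\sigma_1)+\dots+f(\sigma_{i-1})\big).\]
\item The instruction $\print(\alpha)$ has a parameter
  $\alpha\in\Omega$. It applies to every tape, prints $\alpha$, and
  replaces $u$ by $\bar uu$, where $\bar u=\sigma_L\cdots\sigma_1$.
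\end{itemize}
Several instructions may apply to a configuration, or none. A
configuration \emph{generates} $\omega\in\Omega^\N$ if the words
printed by the finite runs starting from it are exactly the prefixes
of $\omega$.

\begin{prop}\label{prop:abacus}
  There is an abacus, with a control state $c_0$, such that every
  feasible $\omega\in\Omega^\N$ is generated by $(c_0,u_0)$ for some
  tape $u_0$.
\end{prop}
\begin{proof}
  We take for $\Sigma$ a product of finite sets, so that the tape has
  several tracks, and view a track with entries in $\{0,1\}$ as a set
  of cells. Scans will come in families that share their source and
  their function $f$, with one member for each $r\in X$. Exactly one
  member of a family applies to a given tape; its map $\phi$ and its
  target may depend on $r$. One family can thus perform any of the
  following operations.
  \begin{itemize}
  \item[(a)] Apply a given map $\Sigma\to\Sigma$ in every cell.
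  \item[(b)] Branch according to the number, modulo $d$, of cells
    whose symbol lies in a given subset of $\Sigma$.
  \item[(c)] \emph{Thin} a set $P$ of cells from the left, namely keep
    only the cells of $P$ whose number of predecessors in $P$ is
    divisible by $d$; or thin it from the right, using successors.
  \item[(d)] Given a set $H$ consisting of one cell, mark all the
    cells to its right, or all the cells to its left.
  \end{itemize}
  For~(c), let $f$ be the indicator function of $P$. If $y$ is the
  second argument of $\phi$ at a cell of $P$, then modulo $d$ that
  cell has $y$ predecessors and $r-1-y$ successors. For~(d), let $f$
  be the indicator function of $H$; then $y=1$ to the right of $H$,
  and $y=0$ elsewhere.

  None of these operations finds the neighbour of a cell. Repeated
  thinning does, provided that we know when to stop. We reserve a
  track for a set $T$, and say that $T$ is a \emph{clock} if
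  \[T\ne\emptyset,\qquad\text{and}\qquad
    d^k\text{ divides }\#T\text{ for some $k$ with }d^{2k}\ge L.\]
  Assume that $T$ is a clock, and consider the routine
  \begin{quote}
    copy $T$ to a spare track $T'$; then, as long as $d$ divides
    $\#T'$, thin $T'$ and thin $P$, both from the left.
  \end{quote}
  Each round divides $\#T'$ by $d$, so the routine stops, and it does
  so after at least $k$ rounds. After $j$ thinnings, the remaining
  cells of $P$ are those whose original number of predecessors was
  divisible by $d^j$. Running the routine twice therefore reduces a
  non-empty $P$ to its first cell, and leaves an empty $P$ empty;
  operation~(b) then tells these two cases apart. Thinning from the
  right finds the last cell of $P$ in the same manner.

  In the presence of a clock, the abacus can now simulate any fixed
  non-deterministic Turing machine confined to the $L$ cells. The head
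  is a one-element set $H$, initially the last cell of the tape. The
  symbol under the head is read using~(b), each count being $0$ or
  $1$, and is overwritten using~(a). To move right, we mark the cells
  to the right of $H$ and take the first of them; to move left, we
  mark those to the left and take the last. An empty result signals an
  end of the tape. Spare tracks are overwritten before use, and $T$ is
  not modified. The only choices available to the abacus are those of
  the simulated machine.

  We apply this to the following machine $U$. It expects its input
  track to end in $\$\,\langle M\rangle\,{\ast}^n$, where
  $\langle M\rangle$ is the binary code of a non-deterministic machine
  $M$. It erases all the other contents of its own tracks, and
  simulates $M$ on input $n$, giving up if it runs out of room. If $M$
  returns $\alpha\in\Omega$, then $U$ replaces $n$ by $n+1$ at the
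  right end of the input track, marks a set of $d^k$ cells where
  $d^k\le L<d^{k+1}$, and returns $\alpha$. The abacus starts the
  simulation of $U$ in state $c_0$. When $U$ returns $\alpha$, the
  abacus copies the marked set to $T$ and executes $\print(\alpha)$,
  with target $c_0$. It has no other print instructions.

  Let now $M$ witness that $\omega$ is feasible. Universal simulation
  multiplies space by a constant depending only on $M$, so there is a
  constant $C$ such that $C2^n$ cells suffice for all of the work of
  $U$, for every $n$. Choose $L_0=d^{k_0}\ge C$ with $k_0\ge2$. Let
  $u_0$ have length $L_0$, with input track ending in
  $\$\,\langle M\rangle$, and with $T$ the set of all cells.

  We claim that whenever a run from $(c_0,u_0)$ has just printed its
  $n$th symbol, it has printed $\omega_0\cdots\omega_{n-1}$, the tape
  has length $L=L_02^n$, the input track ends in
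  $\$\,\langle M\rangle\,{\ast}^n$, and $T$ is a clock. This holds at
  the start, for $n=0$. If it holds for $n$, then $U$ is simulated
  correctly, so some continuation of the run prints another symbol,
  and that symbol can only be $\omega_n$. The new tape $\bar uu$ has
  length $2L$, and ends as $u$ does. The new $T$ has $2d^k$ cells, with
  $k\ge2$, and $2L<2d^{k+1}\le d^{2k}$; so it is a clock. This proves
  the claim, and shows that $(c_0,u_0)$ generates $\omega$.
\end{proof}

\section{Proof of the first part of Theorem~\ref{thm:main}, construction of the automaton}\label{ss:first}
We keep the general $A\le\Sym X$ and $B$ of~\S\ref{ss:spinal}. Fix an
abacus, and put
\[F=A*B*F_\Sigma,\]
with $F_\Sigma$ the free group on its symbols. A tape $u$ is an element
of $F$, and defines a homomorphism
\[\theta_u\colon\Phi\to F,\qquad\theta_u(a)=a\text{ for }a\in A,\qquad
  \theta_u(b)=ubu^{-1}\text{ for }b\in B.\]
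This is the road $u$, with the lamps $A$ and $B$ at its ends.

Each instruction defines a recursion on $F$. For $\scan(f,r,\phi)$, the
groups $A$ and $B$ act trivially on $X$, a symbol $\sigma\in\Sigma$
acts by $x\mapsto x+f(\sigma)$, and
\[a|_x=\begin{cases}a&\text{if }x=0,\\1&\text{otherwise},\end{cases}
  \qquad
  b|_x=\begin{cases}b&\text{if }x=r,\\1&\text{otherwise},\end{cases}
  \qquad\sigma|_x=\phi(\sigma,x).\]
For $\print(\alpha)$, we use $\psi_\alpha$ on $A*B$, while a symbol
$\sigma$ acts trivially on $X$ with
\[\sigma|_0=\sigma,\qquad\sigma|_x=\sigma^{-1}\quad\text{for }x\ne0.\]

\begin{lem}\label{lem:scan}
  For the recursion of a scan, $\theta_u(\Phi)$ acts trivially on $X$.
  If the scan applies to $u$, with result $u'$, then
  $\theta_u(g)|_0=\theta_{u'}(g)$ for all $g\in\Phi$. If it does not
  apply, or if $x\ne0$, then the homomorphism
  $g\mapsto\theta_u(g)|_x$ factors through $\pi_A$ or through $\pi_B$.
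\end{lem}
\begin{proof}
  The group $\theta_u(\Phi)$ is generated by conjugates of elements
  acting trivially on $X$. For $u=\sigma_1\cdots\sigma_L$ we have
  $xu=x+\sum_if(\sigma_i)$, and
  \[(ubu^{-1})|_x=u|_x\cdot b|_{xu}\cdot(u|_x)^{-1}.\]
  The homomorphism $g\mapsto\theta_u(g)|_x$ thus kills $A$ if $x\ne0$,
  and kills $B$ if $xu\ne r$. In the remaining case $x=0$ and the scan
  applies, and $u|_0=u'$ by~\eqref{eq:cocycle}.
\end{proof}

\begin{lem}\label{lem:print}
  For the recursion of $\print(\alpha)$ and for $g\in\Phi$, the
  element $\theta_u(g)$ acts on $X$ as $g$ does, and
  \[\theta_u(g)|_x=\bar u^{-1}\;\theta_{\bar uu}(g|_x)\;\bar u
    \qquad\text{for all }x\in X,\]
  where $g|_x$ is the section with respect to $\psi_\alpha$.
\end{lem}
\begin{proof}
  The first claim holds because $u$ acts trivially on $X$. Both sides
  of the formula are then multiplicative in the sense
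  of~\eqref{eq:cocycle}, so it suffices to check it on $A\cup B$. On
  $A$, both sides are trivial. We have $u|_0=u$, and
  $u|_x=\sigma_1^{-1}\cdots\sigma_L^{-1}=\bar u^{-1}$ for $x\ne0$. For
  $g=b\in B$, both sides therefore equal $ubu^{-1}$ if $x=0$, and
  $\bar u^{-1}\alpha_x(b)\bar u$ if $x\ne0$.
\end{proof}

We now assemble these recursions on one tree. For $m$ large enough,
give the instructions distinct names in $X^m$. For each control state
$c$ we define an action $\rho_c$ of $F$ on $X^*$, by induction on the
length of words. If $w\in X^m$ names an instruction leading from $c$
to $c'$, set
\[(w\,x\,v)^{\rho_c(h)}=w\;(xh)\;v^{\rho_{c'}(h|_x)}\qquad
  \text{for }x\in X,\ v\in X^*,\]
where $xh$ and $h|_x$ refer to the recursion of that instruction. All
other words are fixed. By~\eqref{eq:cocycle}, these are actions by tree
automorphisms.

The finite set $S=A\cup B\cup\Sigma\cup\Sigma^{-1}$ is closed under
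sections, for all our recursions. For $s\in S$, every section of
$\rho_c(s)$ at a word of length $m+1$ is therefore of the form
$\rho_{c'}(s')$ with $s'\in S$. Consequently the sections of all the
$\rho_c(s)$ at words of length at most $m$ form a finite set closed
under sections. Let $\Gamma$ be the automaton group that they
generate. Each of these generators permutes $X$ by a translation or by
an element of $A$.

\begin{prop}\label{prop:embed}
  If $(c_0,u_0)$ generates the non-degenerate sequence $\omega$, then
  $\rho_{c_0}\circ\theta_{u_0}\colon\Phi\to\Gamma$ has kernel $K_0$.
  In particular, for the abacus of Proposition~\ref{prop:abacus}, the
  group $\Gamma$ contains $G_\omega$ for every feasible non-degenerate
  $\omega\in\Omega^\N$.
\end{prop}
\begin{proof}
  Say that a configuration has \emph{age} $n$ if it is reached from
  $(c_0,u_0)$ by a run containing $n$ print instructions.

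  We first prove by induction on $k$ that, for all $n$, all $(c,u)$ of
  age $n$ and all $g\in K_n$, the automorphism $\rho_c(\theta_u(g))$
  fixes all words of length at most $k$. This is clear for $k=0$. For
  the inductive step, put $h=\theta_u(g)$, and consider a letter $x$
  and an instruction leading from $c$ to some $c'$, which need not
  apply to $u$. We have to show that $xh=x$, and that
  $\rho_{c'}(h|_x)$ fixes all words of length less than $k$.

  Suppose that the instruction is a scan. By Lemma~\ref{lem:scan} we
  have $xh=x$, and there are two cases. Either $h|_x=\theta_{u'}(g)$
  with $(c',u')$ of age $n$, and induction applies; or $h|_x$ is a
  homomorphic image of $\pi_A(g)$ or of $\pi_B(g)$, and is trivial by
  Lemma~\ref{lem:retract}.

  Suppose that the instruction is $\print(\alpha)$. It extends the run
  leading to $(c,u)$, so $\alpha=\omega_n$ and $(c',\bar uu)$ has age
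  $n+1$. By Lemma~\ref{lem:print} and~\eqref{eq:kernel} we have
  $xh=x$, and $h|_x$ is conjugate in $F$ to $\theta_{\bar uu}(g|_x)$
  with $g|_x\in K_{n+1}$. Induction applies again, since the
  automorphisms fixing all words of length less than $k$ form a normal
  subgroup. We have shown that the kernel contains $K_0$.

  Conversely, assume $\rho_{c_0}(\theta_{u_0}(g))=1$. For $v\in X^n$,
  let $g|_v\in\Phi$ be the iterated section with respect to
  $\psi_{\omega_0},\dots,\psi_{\omega_{n-1}}$. We claim that if
  $(c,u)$ has age $n$, then $g$ fixes $X^n$ pointwise in the action
  defining $G_\omega$, and
  \[\rho_c(\theta_u(g|_v))=1\qquad\text{for all }v\in X^n.\]
  Indeed, if $\rho_c(h)=1$, then for each instruction from $c$ to $c'$
  the element $h$ acts trivially on $X$ and all $\rho_{c'}(h|_x)$ are
  trivial. The claim therefore passes along a run, by
  Lemma~\ref{lem:scan} with $x=0$ at each scan, and by
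  Lemma~\ref{lem:print} at each print. There are configurations of all
  ages, so $g\in K_0$.
\end{proof}

For Grigorchuk's groups, Proposition~\ref{prop:embed} gives
Theorem~\ref{thm:universal}, with the subgroups $\rho_{c_0}(A)$ and
$\rho_{c_0}(B)$ and the conjugator $\rho_{c_0}(u_0)$. It also gives
$(1)\Rightarrow(2)$ in Theorem~\ref{thm:main}, except for eventually
constant $\omega$; and for those the defining action is already
finite-state. In both cases all states permute $X$ by translations.

\section{Proof of the second part of Theorem~\ref{thm:main}, recovering the sequence}\label{ss:second}
The implication $(2)\Rightarrow(3)$ is immediate. For
$(3)\Rightarrow(4)$, rewrite a given word in the states of the
automaton and their inverses. It is non-trivial if and only if one of
its iterated sections moves a letter. A non-deterministic machine
checks this in linear space, by repeatedly guessing a letter and
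replacing the word by its section at that letter, which is no longer.
The complement of a context-sensitive language is
context-sensitive~\cite{immerman,szelepcsenyi}, so~(4) follows.

It remains to prove $(4)\Rightarrow(1)$. Eventually constant sequences
are feasible, so we assume in this section that
$\omega\in\{0,\dots,p\}^\N$ is non-degenerate. We write
$g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and again let $a$ denote
$x\mapsto x+1$; thus $(b^a)|_x=b|_{x-1}$ for $b\in B$. For $b,e\in B$
consider the element
\[z(b,e)=\big[[b,b^a],[b,e^a]\big]\]
of the second derived subgroup $\Phi''$.

\begin{lem}\label{lem:test}
  A subgroup $D\le B$ of order $p$ is the kernel of $\omega_n$ if and
  only if $z(b,e)\in K_n$ for all $b\in D$ and $e\in B$.
\end{lem}
\begin{proof}
  If $\omega_n(b)=1$, then the sections of $b$ are trivial away from
  $0$, and those of $b^a$ are trivial away from $1$. So $K_n$ contains
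  $[b,b^a]$, and hence $z(b,e)$.

  If $D\ne\ker\omega_n$, choose $b\in D$ with $\omega_n(b)=a$ and
  $e\in B\setminus D$, and suppose that $z(b,e)\in K_n$. The elements
  $b,b^a,e^a$ act trivially on $X$, and their sections at $1$ are
  $a,b,e$. Therefore $[[a,b],[a,e]]\in K_{n+1}$. Put
  $\beta=\omega_{n+1}(b)$ and $\varepsilon=\omega_{n+1}(e)$. The
  elements $[a,b]=(b^{-1})^ab$ and $[a,e]$ act trivially on $X$, and
  their sections at $1$ for $\psi_{\omega_{n+1}}$ are
  \[g=b^{-1}\beta\qquad\text{and}\qquad h=e^{-1}\varepsilon.\]
  Thus $gh$ and $hg$ agree modulo $K_{n+2}$. Their sections at $0$
  agree modulo $K_{n+3}$, so by Lemma~\ref{lem:retract} they have the
  same image under $\pi_B$. These images are
  \[\pi_B((gh)|_0)=\begin{cases}b^{-1}e^{-1}&\text{if }\beta=1,\\
      b^{-1}&\text{otherwise},\end{cases}\qquad
    \pi_B((hg)|_0)=\begin{cases}b^{-1}e^{-1}&\text{if }\varepsilon=1,\\
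      e^{-1}&\text{otherwise}.\end{cases}\]
  Since $b,e$ form a basis of $B$, we get $\beta=\varepsilon=1$. This
  contradicts the surjectivity of $\omega_{n+1}$.
\end{proof}

These tests are brought up to the root by substitutions. Choose
$t_n\in B$, depending only on $\omega_n$, with $\omega_n(t_n)=a$. Let
$\lambda_n$ be the endomorphism of $\Phi$ that fixes $B$ pointwise and
maps $a$ to $at_na^{-1}$.

\begin{lem}\label{lem:lift}
  If $\lambda_n(g)\in K_n$ then $g\in K_{n+1}$. The converse holds for
  $g\in\Phi''$.
\end{lem}
\begin{proof}
  The group $\lambda_n(\Phi)$ acts trivially on $X$, so the maps
  $g\mapsto\lambda_n(g)|_x$ given by $\psi_{\omega_n}$ are
  homomorphisms. They send $a$ to $t_n|_{x+1}$ and $b\in B$ to $b|_x$.
  For $x=0$ this is the identity. For $x\ne0$ the image is cyclic if
  $p$ is odd, and is generated by the two involutions $a,t_n$ if
  $p=2$. It is metabelian in both cases, so $\lambda_n(g)|_x=1$ for
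  $g\in\Phi''$. Now use~\eqref{eq:kernel}.
\end{proof}

Put $\Lambda_n=\lambda_0\circ\dots\circ\lambda_{n-1}$. Since
endomorphisms preserve $\Phi''$, the two lemmas give
\begin{equation}\label{eq:recover}
  D=\ker\omega_n\iff\Lambda_n(z(b,e))=1\text{ in }G_\omega
  \text{ for all }b\in D,\ e\in B.
\end{equation}
Each substitution replaces a letter $a^j$ by $at_i^ja^{-1}$ and leaves
the letters of $B$ alone. So $\Lambda_n$ multiplies the length of a
word over $A\cup B$ by less than $2^{n+1}$.

Assume~(4). On input $n$, a machine does the following for
$i=0,\dots,n$ in turn. It guesses $\omega_i$, writes down the finitely
many words in~\eqref{eq:recover} using the values
$\omega_0,\dots,\omega_{i-1}$ already obtained, and proceeds only if
the machine for the word problem accepts them all. Some run succeeds,
every successful run has guessed correctly, and the space used is
$O(2^n)$. Thus $\omega$ is feasible, and Theorem~\ref{thm:main} is
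proven.

The commutativity of $B$ entered~\S\ref{ss:first} only through
Lemma~\ref{lem:retract}. We do not know which spinal groups with
non-abelian $B$ have faithful finite-state actions.

\section{Yapa}\label{ss:yapa}
Grigorchuk showed in~\cite{grigorchuk:degrees} that long constant
stretches in $\omega$ push the growth of $G_\omega$ towards the
exponential. Such stretches are cheap to compute, so his argument now
applies inside a single automaton group. Take $p=2$, let $\Gamma$ be
the group of Theorem~\ref{thm:universal}, and let $\gamma_\omega(R)$ be
the number of elements of $G_\omega$ of length at most $R$ over
$A\cup B$.

\begin{prop}\label{prop:growth}
  Let $\nu\colon\N\to\N$ be computable, with $\nu(R)^{1/R}\to1$. Then
  $\Gamma$ contains a torsion group $G_\omega$ of intermediate growth
  such that $\gamma_\omega(R)>\nu(R)$ for infinitely many $R$.
\end{prop}
\begin{proof}
  We first show that, if $\omega$ is non-degenerate and
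  $\omega_n=\dots=\omega_{n+m-1}$ with $m\ge1$, then
  \begin{equation}\label{eq:growth}
    \gamma_\omega(2^{n+m+2})\ge2^{2^m}.
  \end{equation}
  Let $t,t'$ be the two elements of $B\setminus\ker\omega_n$. For
  $0\le j\le m$, consider two words of length $2^{j+1}$ whose letters
  alternate between $a$ and $\{t,t'\}$, with the letters $a$ in the
  same positions. We claim that, if they agree modulo $K_{n+m-j}$,
  then they are identical. For $j=0$ this follows from
  Lemma~\ref{lem:retract}. For $j>0$, a section of such a word is
  obtained by deleting the letters $a$ and then replacing every second
  letter by $a$. It is a word of the same kind and of half the length,
  and each letter $t$ or $t'$ is retained in one of the two sections.
  The claim follows by induction. For $j=m$ we obtain $2^{2^m}$ words
  of length $2^{m+1}$ that are distinct modulo $K_n$. By
  Lemma~\ref{lem:lift}, their images under $\Lambda_n$ are distinct in
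  $G_\omega$, which gives~\eqref{eq:growth}.

  Fix a machine computing $\nu$ in binary, and build $\omega$ in
  blocks. When $n$ terms have been written, let $N$ be the least
  integer such that, for some $1\le m\le N$, the machine computes
  $\nu(2^{n+m+2})$ within $N$ steps and the result is less than
  $2^{2^m}$. It exists because $\nu$ is subexponential. Append the
  block $0^N12$.

  To find $\omega_k$ one only needs to try values $N\le k$, so
  $\omega_k$ is computable in time polynomial in $k$. Hence $G_\omega$
  embeds in $\Gamma$. By~\eqref{eq:growth}, each block provides a
  radius $R\ge2^n$ with $\gamma_\omega(R)>\nu(R)$. Finally, $G_\omega$
  is a torsion group of intermediate growth whenever each of $0,1,2$
  occurs infinitely often in $\omega$, by~\cite{grigorchuk:degrees}.
\end{proof}

\end{document}
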